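\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Mirabolic Pairings and the Fourier Transform]
{Mirabolic Pairings of Automorphic Distributions and the Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Schmid pair a cuspidal automorphic distribution on $GL(2n)$ with a
mirabolic Eisenstein distribution on $GL(n)$, and obtain an explicit functional
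equation for the result. We give a short proof of it. The pairing is the
coefficient of a monomial distribution on $\R^n$, and its functional equation is
the formula for the Fourier transform of that monomial. The same argument proves
that the pairing converges and continues meromorphically. It applies at every
level, and supplies terms that are missing from the original formula when the
Dirichlet character is imprimitive.
\end{abstract}

\maketitle

\section{Introduction}

From Riemann onward, functional equations have been derived from two properties
of the Fourier transform: it exchanges a lattice with its dual, and it turns a
power of $|x|$ into a multiple of another such power. Tate \cite{tate} and Weil
\cite{weil} recast the second property in terms of distributions on which the
multiplicative group acts by a character. We show here that the same two
properties account for the functional equation of the mirabolic pairings of
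automorphic distributions.

That functional equation is the main result of Miller and Schmid's paper
\cite[Proposition~4.24]{MS}, and is used in their work on exterior square
$L$-functions \cite{extsq}. Their proof has two stages. They first compute the
effect of the standard intertwining operator on the Eisenstein distribution. This
requires its Fourier expansions in two charts, and a vanishing lemma that rests
on generic irreducibility and on Casselman's closed range theorem. They then move
the operator through the pairing, by rearranging a fourfold integral of
distributions and evaluating a beta integral in $n-1$ variables. The existence of
the pairing is quoted from \cite{pairing}.

Our proof needs none of these steps. We regard the Eisenstein distribution as a
tempered distribution $E$ on $\R^n$, and average its translates against the
Shalika period $\sigma$ of the cuspidal distribution:
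\[
K\ =\ \int_{\G\backslash G/Z}\sigma(g)\,\ell(g^{-1})E\,dg\,,\qquad G=GL(n,\R).
\]
The diagonal torus acts on $\sigma$ by a character, so $K$ is a multiple of a
product of signed powers of the coordinates. Its value at a base point is the
pairing. By Poisson summation, $\widehat K$ is the average that belongs to the
dual pairing. The $n$ Gamma factors thus come from $n$ one-dimensional Fourier
transforms. One estimate, lemma~\ref{bounded}, justifies all of this, and the only
analytic fact about cusp forms that we quote is their rapid decay on Siegel sets.

Several ingredients are due to others. The continuation of mirabolic Eisenstein
series by Poisson summation is the method of Jacquet and Shalika \cite{JS81}, and
for $n=2$ their realization as homogeneous distributions in the plane is
Unterberger's \cite{unterberger}. The decay of Shalika periods goes back to
\cite{JS90}, and the smoothing device in proposition~\ref{shalika} is taken from
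\cite[\S3]{pairing}. The closest recent work is that of Jiang, Liu, Sun, and Tian
\cite[Theorem~1.3]{JLST}, which builds on \cite{LLSS}. They find the same $n$ Tate
factors in the local functional equation of an integral over the open Shalika
orbit. The idea of obtaining such factors from Tate's theory for a torus belongs
to that line of work; see also \cite[\S4]{BF}. Those integrals involve smooth
vectors and converge for restricted principal series parameters, and one must
prove both their convergence and their continuation. What we add is the
identification of the global pairing with a value of $K$, which makes local orbit
integrals unnecessary and leaves the principal series parameters fixed.

The statement itself needs one correction. For primitive Dirichlet characters our
formula is exactly that of \cite{MS}. For imprimitive characters modulo $N$, the
formula printed there is one term of a sum over the divisors of $N$, and is false
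in general without the other terms. We prove the complete formula for all
characters. (References to \cite{MS} are to its arXiv version.)

Sections~\ref{autsec}, \ref{eissec}, and \ref{pairsec} treat the cuspidal
distribution, the Eisenstein distribution, and their pairing; the main result is
theorem~\ref{main}. Section~\ref{intsec}, which that proof does not use, recovers
the intertwining relation and the Fourier expansions of \cite[\S3]{MS}. An
appendix shows by an example that the correction is necessary.

\section{Automorphic Distributions}\label{autsec}

Let $n\ge2$ and $G=GL(n,\R)$, with center $Z$, diagonal subgroup $A$, and
$G^1=\{|\det g|=1\}$. Vectors are rows, $e_1,\dots,e_n$ is the standard basis, and
$e(z)=e^{2\pi iz}$. For matrices of any size we write $\|g\|$ for the operator
norm, $w$ for the antidiagonal permutation matrix, and
\[
g^\iota=(g^t)^{-1},\qquad \widetilde g=w\,g^\iota w .
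\]
Distributions transform like functions. We put $(\ell(h)f)(g)=f(h^{-1}g)$,
$f^\iota(g)=f(g^\iota)$, and $\widetilde f(g)=f(\widetilde g)$. An arithmetic group
is a subgroup of $GL(k,\Q)$ commensurable with $GL(k,\Z)$. For $x\in(\R^*)^k$,
$z\in\C^k$, and $\kappa\in(\Z/2\Z)^k$ let
\begin{equation}\label{monomial}
[x]^z_\kappa\ =\ \prod\nolimits_j |x_j|^{z_j}(\sgn x_j)^{\kappa_j}.
\end{equation}
We apply this notation to a triangular matrix through its diagonal entries. A
scalar added to a vector is added to each entry.

The principal series space $V^{-\infty}_{\lambda,\delta}$ consists of the
distributions $\tau$ on $GL(k,\R)$ with
$\tau(yb)=[b]^{\rho-\lambda}_\delta\,\tau(y)$ for lower triangular $b$, where
$\rho_j=\frac{k+1}2-j$. It is dual to the space $V^\infty_{-\lambda,\delta}$ of smooth
vectors. We call $\tau$ a \emph{cuspidal automorphic distribution} if an arithmetic
group fixes it and the automorphic forms
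$\varphi_v(y)=\langle\tau,\ell(y)v\rangle$, $v\in V^\infty_{-\lambda,\delta}$, are
cuspidal. Then $\widetilde\tau$ and the rational translates of $\tau$ are cuspidal
automorphic distributions too.

We quote the rapid decay of smooth cusp forms \cite[Theorem~A and \S2]{decay}. On a
Siegel set in $\{|\det y|=1\}$, and for each $M$, one has
$|\varphi_v(y)|\le p(v)\|y\|^{-M}$ with a continuous seminorm $p$. (The continuity
in $v$ is automatic, by the Banach--Steinhaus theorem.) Let
\[
m(y)\ =\ \min\{\,|xy| \,:\, 0\ne x\in\Z^k\}.
\]
This function is left invariant under $GL(k,\Z)$, and
$m(y)\ge\|y^{-1}\|^{-1}\ge\|y\|^{1-k}$ when $|\det y|=1$. The
$GL(k,\Z)$-translates of a large Siegel set cover $\{|\det y|=1\}$, and $\tau$ has
only finitely many such translates. Hence for each $M$ there is a continuous
seminorm $p_M$ with
\begin{equation}\label{cuspdecay}
|\varphi_v(y)|\ \le\ p_M(v)\,m(y)^M\qquad\text{whenever }|\det y|=1 .
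\end{equation}
In the other direction, every lattice of covolume one in $\R^n$ has a basis whose
lengths have product $O(1)$, by Hermite's reduction theory. Each of these lengths
is at least the minimum of the lattice. So for an arithmetic group $\G\subset G$,
\begin{equation}\label{reduced}
\text{each coset in $\G\backslash G^1$ has a representative with
$\|g\|\ll_\G m(g)^{1-n}$.}
\end{equation}

Now fix a cuspidal automorphic distribution $\tau\in V^{-\infty}_{\lambda,\delta}$ on
$GL(2n,\R)$, and $\e,\eta\in\Z/2\Z$, subject to the condition \cite[(4.19)]{MS}:
\begin{equation}\label{central}
\lambda_1+\dots+\lambda_{2n}=0,\qquad \delta_1+\dots+\delta_{2n}=\e+n\eta .
\end{equation}
Let $u(X)=\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$ for
$X\in M_n(\R)$. Since $I$ and $w$ represent opposite flags,
$(X,g)\mapsto u(X)\diag(g,gw)$ induces a submersion from $M_n(\R)\times G$ to the
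flag variety of $GL(2n,\R)$. Thus $\tau$ pulls back to a distribution in $(X,g)$,
which is periodic in $X$. With $\Av_X$ denoting the mean over a period, define
\begin{equation}\label{sigmadef}
\sigma_\tau(g)\ =\ (\sgn\det g)^\eta\,
\Av_X\ e(-\tr X)\ \tau\bigl(u(X)\diag(g,gw)\bigr).
\end{equation}
This is the distribution $S\tau$ of \cite[\S4]{MS} at the pair of flags $(g,gw)$. We
have attached to it the twist by $(\sgn\det)^\eta$, which \cite{MS} attaches to the
Eisenstein series. It is left invariant under an arithmetic subgroup of $G$.
Substituting $X\mapsto\gamma X\gamma^{-1}$ shows, more generally, that
\begin{equation}\label{sigmatrans}
\ell(\gamma)\sigma_\tau=\sigma_{\ell(\diag(\gamma,\gamma))\tau}\qquad
\text{for }\gamma\in GL(n,\Q),\ \det\gamma>0 .
\end{equation}

\begin{prop}\label{shalika}
Let $\mu_j=\lambda_j+\lambda_{2n+1-j}$ and $\kappa_j=\delta_j+\delta_{2n+1-j}+\eta$ for
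$1\le j\le n$. Then $\sigma=\sigma_\tau$ satisfies
\begin{equation}\label{type}
\sigma(ga)=[a]^{-\mu}_\kappa\,\sigma(g)\quad(a\in A),\qquad
\textstyle\sum\mu_j=0,\quad\sum\kappa_j=\e ,
\end{equation}
and for each $M$ there is a continuous seminorm $p_M$ on $C_c^\infty(G)$ with
\begin{equation}\label{decay}
\Bigl|\int_G\sigma(gh)\,\phi(h)\,dh\Bigr|\ \le\ p_M(\phi)\,m(g)^M\qquad(g\in G^1).
\end{equation}
Moreover
\begin{equation}\label{contra}
\sigma_\tau^{\,\iota}\ =\ (-1)^{\delta_{n+1}+\dots+\delta_{2n}}\,\sigma_{\tau^*}\,,
\qquad\text{where}\quad\tau^*=\ell\bigl(\diag(-w,w)\bigr)\widetilde\tau .
\end{equation}
\end{prop}

\begin{proof}
We have $\diag(ga,gaw)=\diag(g,gw)\diag(a,waw)$ and $\rho_j+\rho_{2n+1-j}=0$.
Together with (\ref{central}) this gives (\ref{type}).

Choose $\beta\in C_c^\infty(M_n(\R))$ with $\int\beta(Y)e(\tr Y)\,dY=1$. Integration
along the fibers of the submersion above gives a continuous linear map
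$\phi\mapsto v$, from $C_c^\infty(G)$ to $V^\infty_{-\lambda,\delta}$, such that
\[
\varphi_v(y)\ =\ \iint\tau\bigl(y\,u(Y)\diag(h,hw)\bigr)\,\beta(Y)\,\phi(h)\,dY\,dh .
\]
Take $y=u(X)\diag(g,g)$. The argument of $\tau$ becomes
$u(X+gYg^{-1})\diag(gh,ghw)$, and a translation in $X$ gives
\[
\int_G\sigma(gh)\,\phi(h)\,dh\ =\
(\sgn\det g)^\eta\,\Av_X\ e(-\tr X)\,\varphi_{v'}\bigl(u(X)\diag(g,g)\bigr),
\]
where $v'$ is the vector attached to $(\sgn\det)^\eta\phi$. Since $(0,x)\,y=(0,xg)$,
we have $m(y)\le m(g)$ for every $X$. So (\ref{decay}) follows from
(\ref{cuspdecay}).

Finally, $y\mapsto\widetilde y$ sends $u(X)$ to $u(-wX^tw)$ and $\diag(g_1,g_2)$ to
$\diag(\widetilde g_2,\widetilde g_1)$. Therefore
\begin{align*}
\tau^*\bigl(u(X)\diag(g,gw)\bigr)
&=\widetilde\tau\bigl(u(-wXw)\diag(-wg,wgw)\bigr)\\
&=\tau\bigl(u(X^t)\diag(g^\iota,g^\iota w)\diag(I,-I)\bigr).
\end{align*}
The last factor contributes the sign in (\ref{contra}), and $X\mapsto X^t$ preserves
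the trace and the mean.
\end{proof}

\section{Mirabolic Eisenstein series as distributions on $\R^n$}\label{eissec}

Throughout, $\nu=n(s-\frac12)$. The degenerate principal series
$W^{-\infty}_{\nu,\e}$ of \cite[(3.6)]{MS} consists of the distributions $f$ on $G$
with $f(gp)=|a|^{n(1-s)}(\sgn a)^\e|\det p|^{s-1}f(g)$ whenever $e_1p=ae_1$. These
are exactly the distributions
\begin{equation}\label{sharp}
F^\sharp(g)\ =\ |\det g|^{s-1}F(e_1g^{-1}),
\end{equation}
where $F$ is a distribution on $\R^n-\{0\}$ such that
\begin{equation}\label{homog}
F(tx)\ =\ |t|^{n(s-1)}(\sgn t)^\e\,F(x)\qquad(t\in\R^*).
\end{equation}
We say that a distribution on $\R^n-\{0\}$, or on $\R^n$, has \emph{parameter} $s$ if
it satisfies (\ref{homog}). Left translation of $F^\sharp$ corresponds to
\begin{equation}\label{action}
(\ell(g)F)(x)\ =\ |\det g|^{1-s}F(xg).
\end{equation}
We normalize the Fourier transform by $\widehat\Phi(y)=\int\Phi(x)e(x\cdot y)\,dx$. If
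$F$ is tempered with parameter $s$, then $\widehat F$ has parameter $1-s$, and a
linear change of variables gives
\begin{equation}\label{equiv}
\widehat{\ell(g)F}\ =\ \ell(g^\iota)\widehat F .
\end{equation}

By a \emph{coefficient function} we mean a function $c$ on $\Q^n$ with
$c(-v)=(-1)^\e c(v)$ which, for some integer $L>0$, is supported in $L^{-1}\Z^n$ and
periodic modulo $L\Z^n$. These are the restrictions to $\Q^n$ of the
Schwartz--Bruhat functions of parity $\e$ over the finite adeles. Put
$\widehat c(y)=L^{-n}\sum_{v\bmod L\Z^n}c(v)e(v\cdot y)$ for $y\in L^{-1}\Z^n$, and
$\widehat c(y)=0$ otherwise. This is again a coefficient function, and Poisson
summation reads
\begin{equation}\label{poisson}
\sum\nolimits_v c(v)\,\widehat\Phi(tv)\ =\
t^{-n}\sum\nolimits_v\widehat c(v)\,\Phi(v/t)
\qquad(\Phi\in\Sch(\R^n),\ t>0).
\end{equation}
For $\re s>1$ define the tempered distribution $E_{s,c}$ by
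\begin{equation}\label{eisdef}
\langle E_{s,c},\Phi\rangle\ =\
\int_0^\infty\sum_{v\ne0}c(v)\,\Phi(tv)\,t^{ns}\,\frac{dt}t\,.
\end{equation}
It has parameter $s$, and reindexing the sum shows that
\begin{equation}\label{eistrans}
\ell(\gamma)E_{s,c}\ =\ |\det\gamma|^{-s}\,E_{s,\,c(\,\cdot\,\gamma)}
\qquad(\gamma\in GL(n,\Q)).
\end{equation}

Let $\psi$ be any function on $\Z/N\Z$ with $\psi(-a)=(-1)^\e\psi(a)$, and let
$\widehat\psi(b)=\sum_{a\bmod N}\psi(a)e(ab/N)$. We write $E_{s,\psi}$ for
$E_{s,c_\psi}$, where
\[
c_\psi(v)=\psi(v_n)\ \text{ if }v\in(N\Z)^{n-1}\times\Z,\qquad
c_\psi(v)=0\ \text{ otherwise.}
\]
When $\psi$ is a Dirichlet character, $E_{s,\psi}^\sharp$ is the Eisenstein
distribution of \cite[(3.12)]{MS}, which is written $E_{\nu,\psi}$ there:
\begin{equation}\label{MSeis}
E_{s,\psi}^\sharp\ =\ L(ns,\psi)\sum_{\gamma\in\G_0(N)/\G_\infty}
\psi(\gamma_{nn})^{-1}\,\ell(\gamma)\delta_\infty .
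\end{equation}
Here $\G_0(N)\subset GL(n,\Z)$ consists of the matrices with last row
$\equiv(0,\dots,0,*)$ modulo $N$, and $\G_\infty$ is the stabilizer of $\{\pm e_n\}$.
Also $\delta_\infty=\ell(w)\delta_e$, where $\delta_e=F^\sharp$ for the $F$ supported on
$\R e_1$ with $F(1,y)=\delta(y)$. To check (\ref{MSeis}), note that this $F$ is
$\Phi\mapsto\int_{\R}\Phi(te_1)|t|^{ns-1}(\sgn t)^\e dt$. So
$\ell(\gamma)\delta_\infty$ is the same integral with $v=e_n\gamma^{-1}$ in place of
$e_1$. As $\gamma$ varies, $\pm v$ runs once through the primitive vectors in
$(N\Z)^{n-1}\times\Z$, and $\psi(\gamma_{nn})^{-1}=c_\psi(v)$. The factor $L(ns,\psi)$
supplies the remaining vectors, since $c_\psi(kv)=\psi(k)c_\psi(v)$ for $v\in\Z^n$
and $k\ge1$.

\begin{prop}[Analytic continuation and functional equation]\label{eisprop}
The family $E_{s,c}$ continues meromorphically to $\C$, and
\[
E_{s,c}+\frac{c(0)}{ns}\,\delta_0-\frac{\widehat c(0)}{n(s-1)}
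\]
is an entire family of tempered distributions, dominated by a single Schwartz
seminorm on each bounded set of $s$. One has $\widehat E_{1-s,c}=E_{s,\widehat c}$. In
particular, with $d=\diag(1,\dots,1,N)$,
\begin{equation}\label{eisfe}
\widehat E_{1-s,\psi}\ =\ N^{2ns-s-n}\,\ell(d^{-1})\,E_{s,\widehat\psi}\,.
\end{equation}
\end{prop}

\begin{proof}
Let $H_{s,c}$ be defined by (\ref{eisdef}) with the integral restricted to $t\ge1$.
It is entire in $s$, and dominated by one Schwartz seminorm for bounded $s$. Apply
(\ref{poisson}) in the range $t<1$. For $\re s>1$ this gives
\[
\langle E_{s,c},\widehat\Phi\rangle\ =\
\langle H_{s,c},\widehat\Phi\rangle+\langle H_{1-s,\widehat c},\Phi\rangle
-\frac{c(0)\widehat\Phi(0)}{ns}-\frac{\widehat c(0)\Phi(0)}{n(1-s)}\,,
\]
which proves the first assertion. For $\re s<0$ the same computation, with
(\ref{poisson}) read from right to left, identifies the right hand side with
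$\langle E_{1-s,\widehat c},\Phi\rangle$. This proves the second.

Finally $\widehat{c_\psi}(y)=N^{-n}\widehat\psi(Ny_n)$ on $N^{-1}\Z^n$, and it vanishes
elsewhere. Thus $\widehat{c_\psi}(y)=N^{-n}c_{\widehat\psi}(y\gamma)$ for
$\gamma=N^2d^{-1}$. Now use (\ref{eistrans}), noting that $\det\gamma=N^{2n-1}$ and that
positive scalars act trivially in (\ref{action}).
\end{proof}

The series $E_{s,\widehat\psi}$ is a combination of those attached to Dirichlet
characters. Sort the vectors $v$ in (\ref{eisdef}) by $\gcd(v_n,N)=N/q$, divide them
by $N/q$, and expand $a\mapsto\widehat\psi(aN/q)$ in characters of $(\Z/q\Z)^*$. The
result is
\begin{equation}\label{divisors}
E_{s,\widehat\psi}\ =\ \sum_{q\mid N}\frac{(q/N)^{ns}}{\#(\Z/q\Z)^*}
\sum_{a\in(\Z/q\Z)^*}\ \sum_{\xi}\ \widehat\psi(aN/q)\,\xi(a)^{-1}\,E_{s,\xi}\,,
\end{equation}
where $\xi$ runs over the Dirichlet characters modulo $q$ of parity $\e$. If $\psi$
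is a primitive character, then $\widehat\psi=\widehat\psi(1)\overline\psi$ and only
$q=N$ contributes.

\section{Pairing of Distributions}\label{pairsec}

Let $\G\subset G$ be an arithmetic group. Let $\sigma$ be a left $\G$-invariant
distribution on $G$ satisfying (\ref{type}) and (\ref{decay}), and let $F$ be a
$\G$-invariant distribution with parameter $s$. Define
\begin{equation}\label{Ddef}
D(g,x)\ =\ \sigma(g)\,(\ell(g^{-1})F)(x)\ =\ \sigma(g)\,|\det g|^{s-1}F(xg^{-1}).
\end{equation}
This is a well defined distribution, being a tensor product in the coordinates
$(g,xg^{-1})$. In the variable $g$ it is left invariant under $\G$, and under $Z$ by
(\ref{type}) and (\ref{homog}). Also
\begin{equation}\label{Dhom}
D(ga,xa)\ =\ \chi(a)\,D(g,x)\quad(a\in A),\qquad
\text{where}\quad\chi(a)=[a]^{s-1-\mu}_\kappa .
\end{equation}

Put $x_0=(1,-1,\dots,-1)$. The map $(g,a)\mapsto(ga,x_0a)$ identifies $G\times A$
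with $G\times(\R^*)^n$, so by (\ref{Dhom}) there is a unique distribution $T$ on $G$
with
\begin{equation}\label{Tdef}
D(ga,x_0a)\ =\ \chi(a)\,T(g).
\end{equation}
The base point $f_3$ of \cite[(4.23)]{MS} is the identity matrix with its first row
replaced by $(1,\dots,1)$, and $x_0=e_1f_3^{-1}$. The construction of $T$ makes no
use of $\G$, and for smooth $F$ it gives $T(g)=\sigma(g)F^\sharp(gf_3)$. By density
and continuity in $F$, when $\sigma=\sigma_\tau$ the distribution $T$ is always the
product $S\tau\cdot F^\sharp$ of \cite[(4.22)]{MS}. The pairing of Miller and Schmid
is therefore
\begin{equation}\label{Pdef}
P_\G(\sigma,F)\ =\ \int_{\G\backslash G/Z}\int_G T(gh)\,\phi(h)\,dh\,dg\,,\qquad
\phi\in C_c^\infty(G),\ \ \int_G\phi=1 .
\end{equation}
We write $P_\G(\tau,F)$ for $P_\G(\sigma_\tau,F)$, and use the same Haar measure on
$G/Z$ for all $\G$. We do not assume that (\ref{Pdef}) converges, or that it is
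independent of $\phi$; both will be proved.

Suppose now that $F$ is tempered and has parameter $s$ on all of $\R^n$. For a smooth,
compactly supported function $\Psi$ on $G$ with values in $\Sch(\R^n)$, let
\begin{equation}\label{Rdef}
R_\Psi(g)\ =\ \iint D(gh,x)\,\Psi(h,x)\,dx\,dh\ =\
\int_G\sigma(gh)\,\bigl\langle\ell((gh)^{-1})F,\Psi(h,\cdot)\bigr\rangle\,dh .
\end{equation}
This is a continuous function on $\G\backslash G/Z$, a space of finite volume.

\begin{lem}\label{bounded}
The function $R_\Psi$ is bounded. The bound is uniform when $s$ and $\Psi$ range over
bounded sets, and $F$ is dominated by a fixed Schwartz seminorm.
\end{lem}

\begin{proof}
We may take $g\in G^1$. Then $R_\Psi(g)=\int\sigma(gh)\phi_g(h)\,dh$, with
\[
\phi_g(h)=\int F(x)\,\Psi_1(h,xg)\,dx,\qquad\Psi_1(h,x)=|\det h|^s\,\Psi(h,xh).
\]
Since $F$ is tempered and $\|g^{-1}\|\le\|g\|^{n-1}$, there are $B>0$ and a Schwartz
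seminorm $p$ such that $|\int F(x)\Phi(xg)\,dx|\le p(\Phi)\|g\|^B$ for all $\Phi$ and
all $g\in G^1$. Apply this to each $h$-derivative of $\Psi_1$. It follows that the
functions $\|g\|^{-B}\phi_g$ form a bounded subset of $C_c^\infty(G)$. By
(\ref{decay}), $R_\Psi(g)\ll\|g\|^B\,m(g)^{(n-1)B}$, which is bounded on the
representatives (\ref{reduced}). Each step has the stated uniformity.
\end{proof}

\begin{prop}\label{Kprop}
There is a tempered distribution $K=K_{\sigma,F}$ on $\R^n$ such that
\begin{equation}\label{Kdef}
\int_{\G\backslash G/Z}R_{\phi\otimes\Phi}(g)\,dg\ =\
\langle K,\Phi\rangle\int_G\phi\qquad(\phi\in C_c^\infty(G),\ \Phi\in\Sch(\R^n)).
\end{equation}
It has the following properties.
\begin{itemize}
\item[a)] $K(xa)=[a]^{s-1-\mu}_\kappa K(x)$ for $a\in A$. In particular $K$ is smooth
on $(\R^*)^n$.
\item[b)] The outer integral in (\ref{Pdef}) converges absolutely, and
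$P_\G(\sigma,F)=K(x_0)$.
\item[c)] If $\sigma^\iota$ also satisfies (\ref{decay}), then
$\widehat K_{\sigma,F}=K_{\sigma^\iota,\widehat F}$, the latter being formed with
$\G^\iota$.
\end{itemize}
\end{prop}

\begin{proof}
By the lemma, $\Lambda(\Psi)=\int_{\G\backslash G/Z}R_\Psi\,dg$ is bounded on bounded
sets, hence continuous. Translating $\Psi$ on the left in $h$ translates $R_\Psi$ on
the right, and so does not change $\Lambda(\Psi)$. Thus
$\phi\mapsto\Lambda(\phi\otimes\Phi)$ is a left invariant distribution on $G$, that is,
a multiple of Haar measure. This defines $K$. As a distribution on $G\times\R^n$,
$\Lambda$ is $(h,x)\mapsto K(x)$, because the products $\phi\otimes\Phi$ span a dense
subspace.

For each $g$, the substitution $(h,x)\mapsto(ha,xa)$ multiplies $D(gh,x)$ by $\chi(a)$.
Hence it does the same to $\Lambda$, which proves a).

For b), let $da$ be Lebesgue measure on $A=(\R^*)^n$. Choose $\alpha\in C_c^\infty(A)$
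with $\int\alpha\,da=1$, and define $\Psi\in C_c^\infty(G\times(\R^*)^n)$ by
\begin{equation}\label{testfn}
\Psi(ha,x_0a)\ =\ \phi(h)\,\alpha(a)\,\chi(a)^{-1}.
\end{equation}
The map $(h,a)\mapsto(ha,x_0a)$ carries $dh\,da$ to $dh\,dx$. So (\ref{Tdef}) gives
$R_\Psi(g)=\int T(gh)\phi(h)\,dh$, while a) gives $\Lambda(\Psi)=K(x_0)$.

For c), equations (\ref{equiv}) and (\ref{Rdef}) show that
$R_{\phi\otimes\widehat\Phi}(g)$, formed with $(\sigma,F)$, equals
$R_{\phi^\iota\otimes\Phi}(g^\iota)$, formed with $(\sigma^\iota,\widehat F)$. Now
integrate over $g$. The automorphism $\iota$ is an involution, so it preserves Haar
measure on both $G$ and $G/Z$.
\end{proof}

We recall the Fourier transform of a power \cite[Chapter~II, \S2]{GS}. For $z\notin\Z$
and $\delta\in\{0,1\}$, the tempered distribution $|x|^{z-1}(\sgn x)^\delta$ on $\R$,
defined by continuation in $z$, has Fourier transform
$G_\delta(z)|y|^{-z}(\sgn y)^\delta$. Here, with $\G_\R(z)=\pi^{-z/2}\G(z/2)$,
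\begin{equation}\label{Gdelta}
G_\delta(z)=i^\delta\,\frac{\G_\R(z+\delta)}{\G_\R(1-z+\delta)}\,,\qquad
G_\delta(z)\,G_\delta(1-z)=(-1)^\delta .
\end{equation}

\begin{thm}\label{main}
Let $\tau\in V^{-\infty}_{\lambda,\delta}$ be a cuspidal automorphic distribution on
$GL(2n,\R)$ satisfying (\ref{central}), $c$ a coefficient function, and $\G$ an
arithmetic group fixing $\sigma_\tau$ and $c$. Then $P_\G(\tau,E_{s,c})$ is defined,
independent of $\phi$, and holomorphic for $s\ne1$. It has at most a simple pole at
$s=1$, and none if $\widehat c(0)=0$. With
\[
\mathcal G(s)\ =\ (-1)^{\e+\delta_{n+1}+\dots+\delta_{2n}}\prod_{j=1}^n
G_{\delta_{n+j}+\delta_{n+1-j}+\eta}\,(s+\lambda_{n+j}+\lambda_{n+1-j}),
\]
it satisfies the functional equation
\begin{equation}\label{mainc}
P_\G(\tau,E_{1-s,c})\ =\ \mathcal G(s)\,P_{\G^\iota}(\tau^*,E_{s,\widehat c}).
\end{equation}
In particular, for every Dirichlet character $\psi$ modulo $N$ of parity $\e$,
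\begin{equation}\label{mainpsi}
P_\G(\tau,E_{1-s,\psi})\ =\
N^{2ns-s-n}\,\mathcal G(s)\,P_{\G^*}(\tau',E_{s,\widehat\psi}),
\end{equation}
where $\G^*=d\,\G^\iota d^{-1}$ and
$\tau'=\ell\bigl(\diag(-w,w)\diag(N,I_{n-1},N,I_{n-1})\bigr)\widetilde\tau$.
\end{thm}

\begin{proof}
For $s\ne0,1$, proposition~\ref{Kprop} applies to $\sigma=\sigma_\tau$ and $F=E_{s,c}$.
Let $r_s(g)$ denote the inner integral in (\ref{Pdef}); it is $R_\Psi(g)$ for the
test function (\ref{testfn}). That function is entire in $s$ and vanishes near $x=0$.
So proposition~\ref{eisprop} shows that $(s-1)r_s(g)$ is entire for each $g$, and
vanishes at $s=1$ if $\widehat c(0)=0$. By lemma~\ref{bounded} it is bounded,
uniformly in $g$, on any circle about $0$ of radius greater than $1$. The maximum
principle extends the bound to the disc. Integrating over $g$ proves the analytic
assertions. Independence of $\phi$ extends to $s=0$ by continuity.

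For the functional equation we may assume that $s\neq0,1$ and that no $z_j=s+\mu_j$ is
an integer. Let $K=K_{\sigma,F}$ with $F=E_{1-s,c}$. By a),
$K(xa)=[a]^{-z}_\kappa K(x)$. In one variable, a distribution with this homogeneity is
a multiple of $|x|^{-z_j}(\sgn x)^{\kappa_j}$. Indeed, it agrees with such a multiple
on $\R^*$, and the difference is a combination of derivatives of the delta function,
all of which have integral degree. Applying this to each factor of a test function
$\Phi_1\otimes\dots\otimes\Phi_n$, we find a constant $C$ with
\[
K(x)=C\,[x]^{-z}_\kappa\,,\qquad\text{hence}\qquad
\widehat K(x)=C\,\prod\nolimits_jG_{\kappa_j}(1-z_j)\ [x]^{z-1}_\kappa .
\]
The two monomials take the same value at $x_0$, whose entries are $\pm1$. By b),
$K(x_0)=P_\G(\sigma,E_{1-s,c})$. By (\ref{contra}), $\sigma^\iota=\pm\sigma_{\tau^*}$
satisfies (\ref{decay}); so c), b), and proposition~\ref{eisprop} give
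$\widehat K(x_0)=P_{\G^\iota}(\sigma^\iota,E_{s,\widehat c})$. In view of (\ref{Gdelta})
and $\sum\kappa_j=\e$, we conclude that
\begin{equation}\label{mainsigma}
P_\G(\sigma,E_{1-s,c})\ =\ (-1)^\e\prod_{j=1}^nG_{\kappa_j}(s+\mu_j)\
P_{\G^\iota}(\sigma^\iota,E_{s,\widehat c}).
\end{equation}
Inserting (\ref{contra}) and replacing $j$ by $n+1-j$ gives (\ref{mainc}).

To obtain (\ref{mainpsi}), insert (\ref{eisfe}) and substitute $g\mapsto d^{-1}g$ in
(\ref{Pdef}). This translates both arguments of the pairing by $d$, and conjugates
$\G^\iota$ to $\G^*$. Finally $\ell(d)\sigma_{\tau^*}=\sigma_{\tau'}$ by
(\ref{sigmatrans}), because $dw=w\diag(N,I_{n-1})$.
\end{proof}

To compare with \cite{MS}, note that $s=\frac\nu n+\frac12$ and
$2ns-s-n=2\nu-\frac\nu n-\frac12$. There $\G$ is the group $\G'$ of
\cite[(4.18)]{MS}, and $\G^*$ is that of \cite[(4.25)]{MS}. Both consist of integral
matrices with last row $\equiv e_n$ modulo $N$, so they fix every term of
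(\ref{divisors}). We may therefore expand the right hand side of (\ref{mainpsi})
accordingly. The terms with $q=N$ are precisely the right hand side of
\cite[Proposition~4.24]{MS}, and for primitive $\psi$ there are no others.

The proof also covers the Rankin--Selberg pairing mentioned in \cite[\S4]{MS}. Let
$\tau_1\in V^{-\infty}_{\lambda,\delta}$ and $\tau_2\in V^{-\infty}_{\lambda',\delta'}$ be
cuspidal automorphic distributions on $G$, and put
$\sigma(g)=(\sgn\det g)^\eta\tau_1(g)\tau_2(gw)$. Then (\ref{type}) holds with
$\mu_j=\lambda_j+\lambda'_{n+1-j}$ and $\kappa_j=\delta_j+\delta'_{n+1-j}+\eta$, provided
these sum to $0$ and $\e$. The integral in (\ref{decay}) is, up to sign, the value at
$(g,g)$ of a cusp form on $G\times G$ whose vector depends continuously on $\phi$. So
(\ref{decay}) follows from rapid decay on that group. Lastly $\sigma^\iota$ arises in
the same way from $(\ell(w)\widetilde\tau_2,\ell(w)\widetilde\tau_1)$. Hence the analytic
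assertions of the theorem hold for this $\sigma$, and so does (\ref{mainsigma}).

\section{Intertwining Operators and Fourier Expansions}\label{intsec}

Let $U\subset G$ be the group of unipotent matrices that differ from $I$ only in the
first row. The standard intertwining operator
$(I_\nu f)(g)=\int_Uf(gwu)\,du$ converges on $W^\infty_{-\nu,\e}$ for
$\re\nu>\frac n2-1$. As in \cite{MS}, it is extended meromorphically in $\nu$, and
continuously to distribution vectors. In the model (\ref{sharp}) it is a multiple of
the Fourier transform. This is a form of the classical relation between cosine and
Fourier transforms, due to Gelfand--Shapiro and Semyanistyi (see \cite{OPR}). We
include a proof in order to fix the constant.

\begin{prop}\label{intprop}
If $F$ is tempered with parameter $1-s$, and $ns\notin\Z$, then
\begin{equation}\label{intFT}
(I_\nu F^\sharp)(\widetilde g)\ =\
(-1)^\e\,G_\e(\nu-\tfrac n2+1)\,\bigl(\ell(w)\widehat F\bigr)^\sharp(g).
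\end{equation}
Consequently, as meromorphic families,
\begin{equation}\label{intE}
I_\nu E^\sharp_{1-s,\psi}\ =\ (-1)^\e N^{2\nu-\frac\nu n-\frac12}\,
G_\e(\nu-\tfrac n2+1)\ \ell\bigl(w\diag(N,I_{n-1})\bigr)\,
\widetilde{E^\sharp_{s,\widehat\psi}}\ .
\end{equation}
\end{prop}

For primitive $\psi$ this is \cite[Proposition~3.48]{MS}. In general the formula given
there consists of the terms $q=N$ in (\ref{divisors}).

\begin{proof}
For $ns\notin\Z$, a distribution on $\R^n-\{0\}$ with parameter $1-s$ has a unique
homogeneous extension to $\R^n$. The extension is tempered, it depends continuously on
the restriction to the unit sphere and holomorphically on $s$, and its Fourier
transform is smooth away from $0$ if it is itself
\cite[\S3.2 and Theorem~7.1.18]{hormander}. We may thus assume that $F$ is smooth away
from $0$ and that $n-1<\re ns<n$. By (\ref{equiv}), replacing $F$ by $\ell(h)F$
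translates both sides of (\ref{intFT}) by $\widetilde h$. So we may also take $g=I$. By
(\ref{Gdelta}) the claim is then
\[
\widehat F(e_n)\ =\ G_\e(n-ns)\,J\,,\qquad J=\int_{\R^{n-1}}F(y,1)\,dy .
\]
Test $\widehat F$ against $r^{1-n}\beta(y/r)\alpha(t)$, where
$\alpha\in C_c^\infty(\R_{>0})$, $\beta\in C_c^\infty(\R^{n-1})$, and $\int\beta=1$. The
result is $\iint F(y,t)\widehat\beta(ry)\widehat\alpha(t)\,dy\,dt$. Letting $r\to0$, we
obtain by dominated convergence
\[
\int\widehat F(0,t)\,\alpha(t)\,dt\ =\ \iint F(y,t)\,\widehat\alpha(t)\,dy\,dt\ =\
J\int|t|^{n-ns-1}(\sgn t)^\e\,\widehat\alpha(t)\,dt .
\]
Hence $\widehat F(0,t)=G_\e(n-ns)\,J\,t^{ns-n}$ for $t>0$, as required. Formula
(\ref{intE}) follows from (\ref{eisfe}), since
$\widetilde{d^{-1}}=\diag(N,I_{n-1})$.
\end{proof}

The Fourier expansions of \cite[Proposition~3.16]{MS} can be read off from
(\ref{eisdef}). The two open cells used there are the hyperplanes $x_1=1$ and $x_n=1$.
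For $\re s>1$, rescaling $t$ shows that $E_{s,\psi}$ restricts on $x_j=1$ to
\[
\sum\nolimits_{v_j>0}\ c_\psi(v)\,v_j^{-ns}\,\delta_{v/v_j}\,.
\]
For $j=1$ use the coordinates $(1,u_{n-1},\dots,u_1)$, write $v_1=Nk$, and sum the
other entries of $v$ over a period. For $j=n$ use $(u_1,\dots,u_{n-1},1)$, in which
the period is $N$, and write $v_n=k$. By orthogonality of additive characters, the
coefficients of $e(r\cdot u)$ in the first case, and of $e(r\cdot u/N)$ in the second,
are
\[
N^{-ns}\sum_{k\mid r}k^{n-1-ns}\,\widehat\psi(-r_1/k)
\qquad\text{and}\qquad
N^{1-n}\sum_{k\mid r}k^{n-1-ns}\,\psi(k).
\]
Here $r\in\Z^{n-1}$, and $k$ runs over the positive common divisors of its entries.

\appendix

\section{Imprimitive characters}

In the proof of \cite[Proposition~3.48]{MS}, orthogonality of characters produces
$\widehat\psi(k)$ only for $k$ prime to $N$. This restriction is dropped in the next
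display. That is harmless when $\psi$ is primitive, but not in general.

Let $\psi$ be the principal character modulo $4$, and $\e=\eta=0$. Then
$\widehat\psi(b)=i^b+i^{-b}$ vanishes on the units, so the terms $q=N$ in
(\ref{divisors}) are all zero. As printed, \cite[Propositions~3.48 and~4.24]{MS} would
therefore say that $I_\nu E^\sharp_{1-s,\psi}$ and $P_\G(\tau,E_{1-s,\psi})$ vanish
identically. The former does not, by (\ref{intE}), since $\widehat\psi\ne0$.

For the latter, let $\tau$ be the $GL(2n,\Z)$-invariant distribution of a cuspidal
automorphic representation unramified at every prime. By (\ref{MSeis}),
\[
\sum_{\gamma\in GL(n,\Z)/\G_0(4)}\ell(\gamma)E_{s,\psi}\ =\ (1-2^{-ns})\,E_{s,\mathbf 1}\,,
\]
where $\mathbf 1$ is the character modulo $1$. Over the principal congruence subgroup
of level $4$, which is normal in $GL(n,\Z)$, all the summands have the same pairing
with $\tau$. So $P_\G(\tau,E_{s,\psi})$ is a positive multiple of
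$(1-2^{-ns})P_\G(\tau,E_{s,\mathbf 1})$. This last pairing is computed in \cite{extsq}
as the exterior square $L$-function times a ratio of Gamma functions, and so is not
identically zero.

\begin{thebibliography}{99}

\bibitem{GS} I.~M. Gelfand and G.~E. Shilov, \emph{Generalized Functions}, vol.~1,
Academic Press, 1964.

\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{JS81} H. Jacquet and J.~A. Shalika, \emph{On Euler products and the
classification of automorphic representations. I}, Amer. J. Math. \textbf{103} (1981),
499--558.

\bibitem{JS90} H. Jacquet and J.~A. Shalika, \emph{Exterior square $L$-functions},
Automorphic Forms, Shimura Varieties, and $L$-functions, vol.~II, Academic Press,
1990, 143--226.

\bibitem{JLST} D. Jiang, D. Liu, B. Sun, and F. Tian, \emph{Local Jacquet--Shalika
integrals and modifying factors}, arXiv:2609.05220.

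\bibitem{LLSS} J.-S. Li, D. Liu, F. Su, and B. Sun, \emph{Rankin--Selberg convolutions
for $GL(n)\times GL(n)$ and $GL(n)\times GL(n-1)$ for principal series
representations}, arXiv:2109.05272.

\bibitem{MS} S.~D. Miller and W. Schmid, \emph{Adelization of automorphic
distributions and mirabolic Eisenstein series}, arXiv:1106.2583.

\bibitem{decay} S.~D. Miller and W. Schmid, \emph{On the rapid decay of cuspidal
automorphic forms}, Adv. Math. \textbf{231} (2012); arXiv:1106.2149.

\bibitem{pairing} S.~D. Miller and W. Schmid, \emph{Pairings of automorphic
distributions}, arXiv:1106.2364.

\bibitem{extsq} S.~D. Miller and W. Schmid, \emph{The archimedean theory of the
exterior square $L$-functions over $\Q$}, arXiv:1109.4190.

\bibitem{OPR} G. \'Olafsson, A. Pasquale, and B. Rubin, \emph{Analytic and
group-theoretic aspects of the cosine transform}, arXiv:1209.1822.

\bibitem{tate} J. Tate, \emph{Fourier analysis in number fields and Hecke's
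zeta-functions}, Algebraic Number Theory (Cassels and Fr\"ohlich, eds.), Academic
Press, 1967, 305--347.

\bibitem{unterberger} A. Unterberger, \emph{Pseudodifferential Analysis, Automorphic
Distributions in the Plane and Modular Forms}, Birkh\"auser, 2011.

\bibitem{weil} A. Weil, \emph{Fonction z\^eta et distributions}, S\'eminaire Bourbaki,
expos\'e 312, 1966.

\bibitem{BF} \emph{On local Bump--Friedberg integrals}, preprint, arXiv:2612.07014.

\end{thebibliography}

\end{document}
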